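\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\val}{val}

\title{A short proof of Liu's theorems on nonregular graphs\\ with maximum spectral radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_1(n,\Delta)$ be the largest spectral radius of a connected nonregular graph with $n$
vertices and maximum degree $\Delta$. Liu disproved a conjecture of Liu, Shen and Wang by bounding
$\limsup n^2(\Delta-\lambda_1(n,\Delta))$ for every $\Delta\geq3$. For $\Delta=3$ and $\Delta=4$
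he also found the limit and the unique extremal graph. We give a short proof of all these results,
with the extremal graphs determined for every $n\geq\Delta+2$. We sort the Perron vector and average
it over consecutive pairs of vertices. The eigenvalue equations then bound $\Delta-\lambda_1$ in terms
of the positions of the smallest cuts, and it remains to optimize these positions. No local switchings,
forbidden subgraphs or results on algebraic connectivity are used.
\par\medskip
\noindent\textbf{Keywords:} Spectral radius; Nonregular graph; Maximum degree; Edge cut.
\par\smallskip
\noindent\textbf{AMS Classification:} 05C35; 05C50.
\end{abstract}

\section{Introduction}

Among connected graphs with maximum degree $\Delta$, the regular ones are exactly those whose
spectral radius $\lambda_1(G)$ equals $\Delta$. The number $\Delta-\lambda_1(G)$ thus records how far
$G$ is from being regular, and much work has gone into bounding it from below for nonregular graphs
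of order $n$. An early bound is due to Stevanovi\'c \cite{St}. In terms of the diameter $D$,
Cioab\u a, Gregory and Nikiforov \cite{CGN} obtained the bound $1/(n(D+1))$, which
Cioab\u a \cite{Ci} raised to $1/(nD)$.

Write $\lambda_1(n,\Delta)$ for the maximum of $\lambda_1(G)$ over connected nonregular graphs of order
$n$ and maximum degree $\Delta$, and $\G(n,\Delta)$ for the set of maximizers. Liu, Shen and Wang showed
that $\Delta-\lambda_1(n,\Delta)$ has order $n^{-2}$ for fixed $\Delta$, and they predicted the constant.

\begin{conjecture}[\cite{LSW}]\label{conj:limit}
If $\Delta$ is fixed, then $n^2(\Delta-\lambda_1(n,\Delta))\to(\Delta-1)\pi^2$ as $n\to\infty$.
\end{conjecture}

A second prediction, by Liu and Li, concerns the maximizers themselves.

\begin{conjecture}[\cite{LL}]\label{conj:degree}
For $3\leq\Delta\leq n-2$, a graph in $\G(n,\Delta)$ has just one vertex of degree less than $\Delta$.
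Its degree is $\Delta-1$ if $n\Delta$ is odd, and $\Delta-2$ otherwise.
\end{conjecture}

Lele Liu \cite{Liu} refuted Conjecture~\ref{conj:limit} for every $\Delta\geq3$ by proving that
\begin{equation}\label{eq:main}
\limsup_{n\to\infty} n^2(\Delta-\lambda_1(n,\Delta))\leq
\begin{cases}(\Delta-1)\pi^2/4,&\Delta\text{ odd},\\ (\Delta-2)\pi^2/2,&\Delta\text{ even}.\end{cases}
\end{equation}
For $\Delta\in\{3,4\}$ he showed that $\G(n,\Delta)$ consists of one explicit graph. He deduced
Conjecture~\ref{conj:degree} for these degrees, and also that the limit in \eqref{eq:main} exists and equals
the bound. His method goes back to work on regular graphs with small spectral gap \cite{Gu,BGI,AGI}.
It rebuilds an extremal graph by local switchings, and it excludes a list of subgraphs by separate
eigenvector computations.

The asymptotic statement has recently been extended. Huang and Yang \cite{HY} and Fan, Kang and Chen
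\cite{FKC} found the limit for odd $\Delta$, and the latter authors also found the degree sequence for
odd $\Delta$ and large $n$. Zhu \cite{Zhu} and Cha and Shan \cite{CS} found the limit for all $\Delta$,
by reduction to sharp bounds on algebraic connectivity and effective resistance \cite{Zhu,AG1,AG2}.
To our knowledge, \cite{Liu} has remained the only proof of the exact description of $\G(n,3)$ and
$\G(n,4)$.

Here we derive \eqref{eq:main}, the two limits and the two exact descriptions from a pair of opposite
inequalities. List the vertices of $G$ in decreasing order of their Perron entries. We average the Perron
vector over suitable consecutive vertices, getting a vector $y$ with partial sums $s_j$, and prove that
\[
\|y\|^2\leq(\Delta-\lambda_1(G))\sum_j r_js_j^2 ,
\]
where the $r_j$ are, in essence, reciprocals of cut sizes. For the candidate extremal graph, with its own
cut sizes, the reverse inequality holds for \emph{every} $y$. Applying both inequalities to the same
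vector leaves two weighted sums to compare. There is no error term, so the comparison identifies the graph
as well as the limit.

Several ingredients are borrowed. The extremal graphs and the use of a sine test function are from
\cite{Liu}. The cut matrix and the counts in Lemma~\ref{lem:cuts}(a),(b) appear for regular graphs in
\cite[Section~2]{Zhu}, where reciprocal cut sizes are also used for graphs of growing degree. The version
with an added ground vertex appears in \cite[Section~2]{FKC}. A ground vertex, padding by a pendant path
and Wirtinger's inequality are used in \cite{CS}. Lemma~\ref{lem:dual} is a form of Thomson's principle
\cite{DS}, and working with the partial sums of a decreasing rearrangement is an idea of Talenti
\cite{Ta}. Our contribution is the averaging inequality (Lemma~\ref{lem:average}) and the exact comparison
built on it. It replaces the switchings of \cite{Liu}, and also the interpolation and norm corrections
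of \cite{Zhu,FKC}.

Section~\ref{sec:prelim} introduces cuts and the candidate graphs, and Section~\ref{sec:general} contains
the averaging inequality. The sets $\G(n,3)$ and $\G(n,4)$ are determined in Sections~\ref{sec:three}
and~\ref{sec:four}. Section~\ref{sec:limit} proves \eqref{eq:main} and the two limits. It can be read
directly after Lemma~\ref{lem:average}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cuts}

Throughout, $G$ is a connected nonregular simple graph with maximum degree $\Delta\geq3$, vertices
$v_1,\dots,v_n$ and adjacency matrix $A$. We put $\mu=\mu(G)=\Delta-\lambda_1(G)>0$. Add a vertex $v_{n+1}$,
and join each $v_i$ to it by $\Delta-d(v_i)$ parallel edges. These edges are included whenever we count
edges.

For $k\in[n]=\{1,\dots,n\}$, an edge $v_iv_j$ \emph{crosses cut $k$} if $i\leq k<j$. Let $c_{kl}$ be the
number of edges crossing both cut $k$ and cut $l$. Put $c_k=c_{kk}$, $c_0=0$ and $C=C(G)=(c_{kl})$.
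For $z\in\mathbb R^n$, set $z_{n+1}=0$ and $z'_k=z_k-z_{k+1}$. The difference of $z$ along an edge is the sum
of $z'_k$ over the cuts that the edge crosses. Hence
\begin{equation}\label{eq:energy}
z^\T(\Delta I-A)z=\sum_{v_iv_j}(z_i-z_j)^2=z'^\T Cz',
\end{equation}
and $C$ is positive definite. If $x$ is the Perron vector, adding the eigenvalue equations at
$v_1,\dots,v_k$ gives
\begin{equation}\label{eq:flux}
\sum_{l=1}^n c_{kl}x'_l=\mu\,(x_1+\dots+x_k).
\end{equation}

\begin{lemma}\label{lem:cuts}
The following hold for any ordering of the vertices.
\begin{enumerate}
\item[(a)] $c_k\geq1$ and $c_k\equiv k\Delta\pmod2$.
\item[(b)] If $m=l-k>0$ and $\{v_{k+1},\dots,v_l\}$ spans $e$ edges, then
\[
c_k+c_l-2c_{kl}=m\Delta-2e\geq m(\Delta+1-m).
\]
In particular, $2c_{k,k+1}=c_k+c_{k+1}-\Delta$.
\item[(c)] If $k\leq l\leq\Delta$, then $c_{kl}\geq k(\Delta+1-l)$, with equality when $v_1,\dots,v_\Delta$
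form a clique.
\item[(d)] The vertex $v_k$ has $(\Delta+c_k-c_{k-1})/2$ edges to later vertices and
$(\Delta-c_k+c_{k-1})/2$ edges to earlier ones.
\end{enumerate}
\end{lemma}

\begin{proof}
The enlarged graph is connected, and $k\Delta-c_k$ is twice the number of edges among $v_1,\dots,v_k$.
This gives (a). Both sides of the equality in (b) count the edges leaving $\{v_{k+1},\dots,v_l\}$, and
$2e\leq m(m-1)$. For (c), each of $v_1,\dots,v_k$ has at most $l-1$ neighbors among $v_1,\dots,v_l$.
The two numbers in (d) have sum $\Delta$ and difference $c_k-c_{k-1}$.
\end{proof}

For $\Delta\in\{3,4\}$, call $k\in[n]$ \emph{narrow} if $c_k=\Delta-2$, and \emph{wide} otherwise. Let
$B(G)$ be the set of narrow indices. By (a), (b) and (c):
\begin{equation}\label{eq:narrow}
\text{narrow indices are at least $5$, and no two of them differ by $2$ or $3$.}
\end{equation}
For $\Delta=3$ the narrow indices are odd, so they are at least $4$ apart. For $\Delta=4$ they occur singly
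or in adjacent twos, and $c_k\geq4$ for wide $k$.

\begin{corollary}\label{cor:jump}
Let $\Delta=4$.
\begin{enumerate}
\item[(a)] If $k$ is narrow and $k-1$ is wide, then $c_{k-3,k-1}\geq1$.
\item[(b)] If $k\leq n-3$ is narrow and $k+1$ is wide, then $c_{k+1,k+3}\geq1$.
\item[(c)] If $5$ is wide, then $c_{35}\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cuts}(d), in (a) the vertex $v_k$ has at least three earlier neighbors, and in (b) the
vertex $v_{k+1}$ has at least three edges to later vertices. In (c), $2c_{35}\geq c_3+c_5-8\geq6+4-8$.
\end{proof}

The next lemma supplies all our upper bounds on $\mu$. We write $C[J]$ for a principal submatrix and
$s_J$ for a subvector.

\begin{lemma}\label{lem:dual}
Let $J\subseteq[n]$, $y\in\mathbb R^n$ and $s_j=y_1+\dots+y_j$. Then
$\mu\, s_J^\T C[J]^{-1}s_J\leq\|y\|^2$. In particular, if no edge crosses two cuts in $J$, then
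\[
\mu\sum_{j\in J}\frac{s_j^2}{c_j}\leq\|y\|^2 .
\]
\end{lemma}

\begin{proof}
Put $F=s_J^\T C[J]^{-1}s_J$. Define $z$ by $z'_J=C[J]^{-1}s_J$ and $z'_k=0$ for $k\notin J$. Then
$y^\T z=\sum_kz'_ks_k=F$, and $\mu\|z\|^2\leq z'^\T Cz'=F$ by \eqref{eq:energy}. Therefore
$\mu F^2\leq\mu\|y\|^2\|z\|^2\leq\|y\|^2F$.
\end{proof}

We also use the discrete Wirtinger inequality \cite{FTT}: for real $s_0=0,s_1,\dots,s_N$,
\begin{equation}\label{eq:wirtinger}
\sum_{j=1}^N(s_j-s_{j-1})^2\geq4\sin^2\frac{\pi}{4N+2}\,\sum_{j=1}^Ns_j^2 .
\end{equation}
This is the Rayleigh bound for the vector $(s_1,\dots,s_N,s_N,\dots,s_1)$ on the path with $2N$ vertices.

\subsection{The candidate graphs}\label{sec:candidates}

Let $p=1$ for odd $\Delta$ and $p=2$ for even $\Delta$. Suppose that the last vertex $v_k$ of a graph has
degree $\Delta-p$. To \emph{attach a link}, add a clique on $v_{k+1},\dots,v_{k+\Delta}$, join $v_k$ to its
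first $p$ vertices, and join a new last vertex $v_{k+\Delta+1}$ to its other $\Delta-p$ vertices. The two
parts of the clique and the new last vertex are the three \emph{cells} of the link.

For $\Delta\in\{3,4\}$ and $n\geq\Delta+2$, the graph $H=H(n,\Delta)$ consists of the \emph{head} given in
Table~\ref{tab:heads}, followed by as many links as fit. If $\Delta=3$ and $n$ is even, one vertex remains.
It is attached as a leaf to $v_{n-1}$ and forms a cell by itself. These are the graphs found in \cite{Liu}.

\begin{table}[ht]
\centering\small
\begin{tabular}{cclll}
\hline
$\Delta$&$n\bmod(\Delta+1)$&further edges&cells&$c_1,c_2,\dots$\\ \hline
3&1, 2&14 24 35 45&$12|34|5$&3\,4\,3\,2\,1\\
3&3, 0&14 24 35 46 56 57 67&$12|34|56|7$&3\,4\,3\,2\,3\,2\,1\\
4&1&15 25 35 46 56&$123|45|6$&4\,6\,6\,4\,2\,2\\
4&2&15 25 36 46 56 57 67&$1234|56|7$&4\,6\,6\,4\,4\,2\,2\\
4&3&15 25 36 47 56 57 67 68 78&$12|34|5|67|8$&4\,6\,6\,4\,4\,4\,2\,2\\
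4&4&15 25 36 46 57 58 67 68 78 79 89&$1234|56|78|9$&4\,6\,6\,4\,4\,4\,4\,2\,2\\
4&0&15 25 35 46 57 67 68 69 78 79 89 8t 9t&$123|45|67|89|\mathrm t$&4\,6\,6\,4\,2\,4\,4\,4\,2\,2\\
\hline
\end{tabular}
\caption{The heads. In each, $v_1,\dots,v_\Delta$ form a clique, and t stands for $10$.}
\label{tab:heads}
\end{table}

A link continues the list of cut sizes with $2,3,2,1$ for $\Delta=3$, and with $4,4,4,2,2$ for $\Delta=4$.
The leaf gives $c_n=2$. Each cell of $H$ lies in an orbit of the automorphism group. Let $J(H)$ be the set
of last indices of cells. The matrix $C(H)[J(H)]$ is diagonal, except that the head of order $8$
contributes the block
\begin{equation}\label{eq:K}
K=C(H)[\{2,4,5\}]=\begin{pmatrix}6&2&0\\2&4&2\\0&2&4\end{pmatrix}.
\end{equation}

\section{General results for graphs in $\G(n,\Delta)$}\label{sec:general}

From now on, unless stated otherwise, $G$ is ordered so that its Perron vector satisfies
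$x_1\geq\dots\geq x_n>0$. Thus $x'\geq0$, and terms may be dropped from the left side of \eqref{eq:flux}
to give inequalities. In this section only Lemma~\ref{lem:unique} needs $G$ to be extremal.

\subsection{Averaging the Perron vector}

Split $v_1,\dots,v_n$ into cells of consecutive vertices. Call the partition \emph{admissible} if its first
cell has at most $\Delta$ vertices, and every later cell is a single vertex or a pair $\{v_k,v_{k+1}\}$ with
$c_k\geq\Delta$. Let $J$ be the set of last indices of cells, and put
\[
r_j=\frac1{j(\Delta+1-j)}\quad(j=\min J),\qquad
r_j=\frac1{c_j}\quad(\text{other }j\in J),\qquad r_j=0\quad(j\notin J).
\]
Obtain $y$ from $x$ by averaging over each cell, and write
\[
s_k=y_1+\dots+y_k,\qquad w_k=s_k^2,\qquad d_k=w_k-w_{k-1}=y_k(s_{k-1}+s_k).
\]
Since $y$ is positive and nonincreasing, we have $d_k>0$ for $k\in[n]$, and
\begin{equation}\label{eq:concave}
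s_k/k\quad\text{and}\quad d_k/(2k-1)\quad\text{are nonincreasing in }k.
\end{equation}

\begin{lemma}\label{lem:average}
For every admissible partition, $y'_j\leq\mu r_js_j$ for all $j\in[n]$. Consequently,
\begin{equation}\label{eq:key}
\|y\|^2=\sum_{j\in J}y'_js_j\leq\mu\sum_{j\in J}r_jw_j .
\end{equation}
\end{lemma}

\begin{proof}
If $j\notin J$, then $y'_j=0$. If $j\in J$, the right side of \eqref{eq:flux} at cut $j$ is $\mu s_j$.
Suppose first that $j>\min J$. Then
\[
y'_j=\tfrac12x'_{j-1}+x'_j+\tfrac12x'_{j+1},
\]
where the term $x'_{j\pm1}$ is present only if the index $j\pm1$ lies inside a pair. In that case
$c_{j\pm1}\geq\Delta$, so $c_{j,j\pm1}\geq c_j/2$ by Lemma~\ref{lem:cuts}(b). Now \eqref{eq:flux} gives
$\mu s_j\geq c_jy'_j$.

For $j=\min J$ we have $y'_j=\sum_{k\leq j}(k/j)x'_k+\frac12x'_{j+1}$, with the same proviso on the last
term. Lemma~\ref{lem:cuts}(c) gives $c_{kj}\geq(k/j)/r_j$ for $k\leq j$, and we conclude in the same way.
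The equality in \eqref{eq:key} is summation by parts.
\end{proof}

Adding the first $k$ of these inequalities and using $s_j\leq jy_1$, we get
\begin{equation}\label{eq:flat}
y_{k+1}\geq\Big(1-\mu\sum_{j\leq k}jr_j\Big)y_1 .
\end{equation}
One configuration at the end of the ordering needs a better value of $r_n$.

\begin{lemma}\label{lem:leaf}
Suppose that $v_n$ is a leaf, its neighbor has degree $\Delta-1$, and all other vertices have degree
$\Delta$. If $n-1\in J$ and $n-1>\min J$, then
\[
y'_{n-1}s_{n-1}+y'_ns_n\leq\mu\big(\tfrac12w_{n-1}+\varepsilon w_n\big),\qquad
\varepsilon=\frac{2\Delta-1}{2(2\Delta-1-\mu)^2}.
\]
\end{lemma}

\begin{proof}
The neighbor of $v_n$ has Perron entry $(\Delta-\mu)x_n$, so \eqref{eq:flux} at cut $n$ reads
$(2\Delta-1-\mu)x_n=\mu s_n$. We have $c_{n-1}=2$ and $c_{n-1,n}=1$. Keeping the term $c_{n-1,n}x'_n$ in the
proof of Lemma~\ref{lem:average} gives $2y'_{n-1}+x_n\leq\mu s_{n-1}$. As $y'_n=x_n=s_n-s_{n-1}$, the left
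side of the claim is at most
$\frac12\mu w_{n-1}+\frac12x_n(s_n+x_n)=\frac12\mu w_{n-1}+\mu\varepsilon w_n$.
\end{proof}

\subsection{The narrow cuts determine the graph}

\begin{lemma}\label{lem:unique}
Let $\Delta\in\{3,4\}$, $n\geq\Delta+2$, $G\in\G(n,\Delta)$ and $H=H(n,\Delta)$. If $B(G)=B(H)$, then
$G\cong H$.
\end{lemma}

\begin{proof}
We first check that $C(G)\geq C(H)$ entrywise. Given $B(H)$, each $c_k(H)$ is the least value allowed by
Lemma~\ref{lem:cuts}(a),(c). This settles the diagonal, and Lemma~\ref{lem:cuts}(b) then settles the entries
$c_{k,k+1}$. Lemma~\ref{lem:cuts}(c) settles the entries with $k,l\leq\Delta$. The remaining nonzero entries
of $C(H)$ occur only for $\Delta=4$. They equal $1$, and they are among the entries in
Corollary~\ref{cor:jump}(a),(c).

It follows that
\[
x'^\T C(H)x'\leq x'^\T C(G)x'=\mu(G)\|x\|^2\leq\mu(H)\|x\|^2 .
\]
By \eqref{eq:energy}, equality holds throughout. Hence $x$ is a Perron vector of $H$, and
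$c_{kl}(G)=c_{kl}(H)$ whenever $x'_kx'_l>0$.

By symmetry $x'$ vanishes outside $J(H)$. For $j\in J(H)$, equation \eqref{eq:flux} in $H$ now shows that
$x'_j>0$, unless $j$ belongs to the block \eqref{eq:K}. In that block it shows that $x'_2,x'_4,x'_5$ are not
all zero. The eigenvalue equations at $v_1,v_3,v_5$ give
$(\lambda_1+1)x'_2=(\lambda_1-1)x'_4=x'_5$, so all three are positive.

Thus $C(G)$ and $C(H)$ agree on $J(H)$. By inclusion--exclusion, $G$ and $H$ have equally many edges between
any two cells of $H$, and between any cell and $v_{n+1}$. By the degrees, they also have equally many edges
inside each cell. In $H$, every cell is complete or empty, and only $v_n$ is joined to $v_{n+1}$. Any two
cells are joined completely or not at all, with at most one exception, in which each vertex of the earlier
cell has exactly one neighbor in the later cell. So $G$ agrees with $H$ apart from the exceptional edges,
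and the degrees determine those edges up to permutations within cells.
\end{proof}

\section{Structure of extremal graphs in $\G(n,3)$}\label{sec:three}

\begin{theorem}\label{thm:three}
For $n\geq5$, the only graph in $\G(n,3)$ is $H(n,3)$. Its degree sequence is $(3,\dots,3,2)$ for odd $n$
and $(3,\dots,3,1)$ for even $n$, so Conjecture~\ref{conj:degree} holds for $\Delta=3$.
\end{theorem}

\begin{proof}
Let $G\in\G(n,3)$ and $H=H(n,3)$, so that $\mu\leq\mu(H)$. Pair $v_k$ with $v_{k+1}$ for every wide odd
$k<n$, and leave the other vertices single. This partition is admissible, and $J$ consists of the even
indices, the narrow indices and $n$. We have $r_2=\frac14$, $r_j\leq\frac12$ for even $j\geq4$, and $r_j=1$
for narrow $j$.

Apply \eqref{eq:key} to $G$, and Lemma~\ref{lem:dual} to $H$ with the same $y$ and the set $J(H)$. The even
indices contribute at most as much for $G$ as for $H$. Writing $w(B)=\sum_{k\in B}w_k$, we obtain
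\begin{equation}\label{eq:three}
w(B(H))\leq w(B(G))+\varepsilon w_n ,
\end{equation}
where $\varepsilon=\frac13$ if $n$ is odd and wide, and $\varepsilon=0$ otherwise. Note that $B(H)$ consists
of the numbers $n^*,n^*-4,n^*-8,\dots$ that are at least $5$, where $n^*$ is the largest odd number in $[n]$.

\medskip\noindent\textbf{Case 1.} $n$ is even, or $n-2$ is wide.
Let $B'=B(G)$ for even $n$, and $B'=B(G)\cup\{n\}$ for odd $n$. The elements of $B'$ lie in $[5,n^*]$ and are
at least $4$ apart. Hence the $i$th largest of them is at most the $i$th largest element of $B(H)$. Since
$w$ is positive and strictly increasing, $w(B')\leq w(B(H))$, with equality only if $B'=B(H)$. Comparison
with \eqref{eq:three} forces $B(G)=B'=B(H)$, and Lemma~\ref{lem:unique} gives $G\cong H$.

\medskip\noindent\textbf{Case 2.} $n$ is odd and $n-2$ is narrow.
We derive a contradiction. Here $n\geq7$, and a single edge leaves $\{v_1,\dots,v_{n-2}\}$. As $G$ is
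connected, the last two vertices form a pendant path. Its leaf has the smaller Perron entry and so is $v_n$.
Thus Lemma~\ref{lem:leaf} applies.

Lemma~\ref{lem:dual} for $H$ and the all-ones vector gives $\mu\leq7/76$ if $n=7$. If $n\geq9$, the cuts
$n-1$ and $n$ alone give $\mu\leq9/113<7/76$. So \eqref{eq:three} holds with
$\varepsilon=5/(2(5-\mu)^2)<0.104$.

Put $g_5=w_5$ and $g_k=w_k-w_{k-2}$ for odd $k\geq7$. Let $\Gamma=g_n+g_{n-4}+\cdots$, where all indices
are at least $5$. As in Case~1, $w(B(G))\leq w_{n-2}+w_{n-6}+\cdots$, so \eqref{eq:three} yields
\[
\Gamma\leq0.104\,w_n .
\]
On the other hand, \eqref{eq:concave} gives $g_7\leq g_5$ and
$g_{k+2}\leq\frac{k+1}{k-1}g_k\leq\frac43g_k$ for odd $k\geq7$. Hence
\[
w_n=g_5+g_7+\dots+g_n\leq g_5+\tfrac73\Gamma .
\]
By \eqref{eq:flat}, $y_6+y_7\geq(2-18\mu)y_1\geq\frac{13}{38}y_1\geq\frac{13}{190}s_5$. Therefore
$g_7\geq\big((1+\frac{13}{190})^2-1\big)g_5>g_5/7.1$. One of $g_5,g_7$ is a term of $\Gamma$, so
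$w_n<9.5\,\Gamma\leq0.988\,w_n$, which is absurd.
\end{proof}

\section{Structure of extremal graphs in $\G(n,4)$}\label{sec:four}

Let $n\geq6$, $G\in\G(n,4)$ and $H=H(n,4)$. Lemma~\ref{lem:dual} for $H$, with the all-ones vector and the
cuts $n-1$ and $n$, gives
\begin{equation}\label{eq:small}
\mu\leq\mu(H)\leq\frac{2n}{n^2+(n-1)^2}<\frac1{n-1}.
\end{equation}
We shall twice use the following fact. If $M$ is positive definite, and $u\geq0$ and $Mu\leq\mu s$
entrywise, then
\begin{equation}\label{eq:block}
u^\T s\leq\mu\,s^\T M^{-1}s .
\end{equation}
Indeed, $(u^\T s)^2\leq(u^\T Mu)(s^\T M^{-1}s)$ and $u^\T Mu\leq\mu\,u^\T s$.

\subsection{Encoding the cuts by a word}

We record the coefficients in \eqref{eq:key} as digits, in units of $1/12$. A \emph{word} is a string of
digits formed by concatenating the \emph{letters}
\[
X=30660,\qquad Y=3060,\qquad P=30,\qquad Q=1 .
\]
Its length is its number of digits. Words are placed so as to end at position $n+1$, and we set
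$w_{n+1}=w_n$ and $d_{n+1}=x'_{n+1}=0$. The \emph{value} of a word $W=a_k\cdots a_{n+1}$ is
$\val(W)=\sum_ja_jw_j$. Let $b$ be the first narrow index of $G$, with $b=n+2$ if there is none.

\begin{lemma}\label{lem:word}
There are an admissible partition and a word $W=a_3\cdots a_{n+1}$ such that
\begin{equation}\label{eq:word}
12\|y\|^2\leq\mu\,(\val(W)-w_3),
\end{equation}
and the digits $6$ of $W$ are exactly at the narrow indices. For odd $b$, the first cell has three vertices
and $a_3\cdots a_{b-1}=30\cdots30$. For even $b$, it has four vertices and
$a_3\cdots a_{b-1}=1\,30\cdots30$.
\end{lemma}

\begin{proof}
Choose the first cell, the digits before position $b$ and the digits $6$ as stated. Count $n+1$ as wide.
The remaining positions form maximal runs $k+1,\dots,k+t$ of wide indices, each following a narrow index $k$.
By \eqref{eq:narrow}, $t\geq3$ except possibly in the last run. Give such a run the digits
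\[
0\,(30)^{(t-1)/2}\quad(t\text{ odd}),\qquad 01\quad(t=2),\qquad
0\,(30)^i\,1\,(30)^{i'}\quad(t\geq4\text{ even}),
\]
where $i\geq0$ and $i'\geq1$ are chosen below. Every maximal string of sixes is then preceded by its own $30$
and followed by its own $0$, so the digits form a word.

Pair $v_j$ with $v_{j+1}$ whenever $j<n$ and $a_j=0$, and leave the other vertices outside the first cell
single. The partition is admissible. At position $3$ we have $12r_3=a_3-1$, which accounts for the term
$-w_3$. At the other positions $12r_j\leq a_j$, apart from the following two exceptions, one for each type
of even run.

\emph{A run with $t=2$.} Here $c_{n-1}=2$ and $c_n\geq4$. By Lemma~\ref{lem:cuts}(d), $v_n$ is a leaf and
$c_n=4$. So one other vertex has degree $3$, and the rest have degree $4$. That vertex is adjacent to $v_n$,
since otherwise joining the two would contradict the extremality of $G$. By Lemma~\ref{lem:leaf} and
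\eqref{eq:small}, we may replace $r_n$ by $7/(2(7-\mu)^2)<1/12$. This is covered by the digit $a_{n+1}=1$.

\emph{A run with $t\geq4$ even.} Put $e_j=c_{j-1,j+1}$ for $j<n$, and $e_n=1$. By Corollary~\ref{cor:jump},
$e_{k+2}\geq1$ and $e_{k+t-1}\geq1$. Let $j$ be the least of $k+2,k+4,\dots,k+t-2$ with $e_{j+1}\geq1$.
We claim that $e_j\geq1$ too. We may assume that $j>k+2$, so that $e_{j-1}=0$. By Lemma~\ref{lem:cuts}(b),
$c_{j-2}=c_j=4$ and $v_{j-1}$ is not adjacent to $v_j$. By Lemma~\ref{lem:cuts}(d), $v_{j-1}$ has at least
two edges to later vertices. One of them ends beyond $v_{j+1}$, which proves the claim.

Place the digit $1$ at position $j$, so that $a_ja_{j+1}=13$. Then $y'_j=\frac12x'_{j-1}+x'_j$ and
$y'_{j+1}=x'_{j+1}+\frac12x'_{j+2}$, and \eqref{eq:flux} gives
\begin{align*}
\mu s_j&\geq2x'_{j-1}+4x'_j+2x'_{j+1}+x'_{j+2}=4y'_j+2y'_{j+1},\\
\mu s_{j+1}&\geq x'_{j-1}+2x'_j+4x'_{j+1}+2x'_{j+2}=2y'_j+4y'_{j+1}.
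\end{align*}
By \eqref{eq:block},
\[
12(y'_js_j+y'_{j+1}s_{j+1})\leq4\mu(s_j^2-s_js_{j+1}+s_{j+1}^2)\leq\mu(w_j+3w_{j+1}),
\]
where the last step is $(3s_j-s_{j+1})(s_{j+1}-s_j)\geq0$. Summing as in \eqref{eq:key} proves
\eqref{eq:word}.
\end{proof}

\subsection{The best word}

Call the words $X^m$, $QX^m$, $PX^m$, $QPX^m$ and $YX^m$ $(m\geq0)$ \emph{standard}. There is exactly one
standard word of each length.

\begin{lemma}\label{lem:best}
Among the words of a given length at most $n-1$, the standard word alone has the largest value.
\end{lemma}

\begin{proof}
Consider the following replacements, which preserve length. For each one, $\tau_i$ is the sum of the new
digits from the $i$th onwards, minus the same sum for the old digits.
\[
\begin{array}{ll@{\qquad\quad}ll}
\hline
\text{rule}&\tau&\text{rule}&\tau\\ \hline
QQ\to P&(1,-1)&YP\to QX&(4,6,3,9,3,0)\\
PQ\to QP&(0,2,-1)&YY\to QPX&(1,3,0,6,3,6,0,0)\\
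PP\to Y&(3,3,3,0)&XQ\to QX&(0,2,-1,5,5,-1)\\
QY\to X&(5,3,6,0,0)&XP\to PX&(0,0,0,3,9,3,0)\\
YQ\to X&(5,5,5,5,-1)&XY\to YX&(0,0,0,0,6,3,6,0,0)\\
PY\to QX&(4,6,3,6,0,0)&&\\ \hline
\end{array}
\]
A rule applied at position $k\geq3$ changes the value by
$\tau_1w_k+\tau_2d_{k+1}+\tau_3d_{k+2}+\cdots$. By \eqref{eq:concave}, $w_{j+1}<2w_j$ and $d_{j+1}<2d_j$ for
$3\leq j\leq n$. The first inequality shows that $QQ\to P$ increases the value. The second shows this for
all the other rules, because there each entry $-1$ follows an entry that is at least $2$.

In a word of largest value, the only possible pairs of adjacent letters are therefore $QP$, $QX$, $PX$, $YX$
and $XX$. Such a word is standard.
\end{proof}

\subsection{Uniqueness of the extremal graph}

\begin{theorem}\label{thm:four}
For $n\geq6$, the only graph in $\G(n,4)$ is $H(n,4)$. Its degree sequence is $(4,\dots,4,2)$, so
Conjecture~\ref{conj:degree} holds for $\Delta=4$.
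\end{theorem}

\begin{proof}
Let $W$ be as in Lemma~\ref{lem:word}, and let $V$ be the standard word of length $n-1$. By
Table~\ref{tab:heads}, the digits $6$ of $V$ are at the positions in $B(H)$. In view of
Lemma~\ref{lem:unique}, it suffices to prove that $W=V$.

\medskip\noindent\textbf{Case 1.} $n\not\equiv3\pmod5$.
Lemma~\ref{lem:dual} for $H$ and $J(H)$ reads $\mu(H)(\val(V)-w_3)\leq12\|y\|^2$. Together with
\eqref{eq:word} this gives $\val(W)\geq\val(V)$, so $W=V$ by Lemma~\ref{lem:best}.

\medskip
In the remaining cases $V=PX^m$ with $m\geq1$, and $\mu<1/7$.

\medskip\noindent\textbf{Case 2.} $n\equiv3\pmod5$ and $b=7$.
Write $W=PU$. Replace the cells $123|45$ of the partition by $12|34|5$, and redefine $y$ accordingly. The
bounds on $y'_js_j$ for $j\geq7$ in the proof of Lemma~\ref{lem:word} remain valid. By \eqref{eq:flux},
Lemma~\ref{lem:cuts}(b),(c) and Corollary~\ref{cor:jump}(a),(c),
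\begin{align*}
\mu s_2&\geq3x'_1+6x'_2+4x'_3+2x'_4=6y'_2+2y'_4,\\
\mu s_4&\geq x'_1+2x'_2+3x'_3+4x'_4+2x'_5+x'_6=2y'_2+4y'_4+2y'_5,\\
\mu s_5&\geq x'_3+2x'_4+4x'_5+2x'_6=2y'_4+4y'_5 .
\end{align*}
The coefficient matrix on the right is the block $K$ of \eqref{eq:K}. Put
$F=(s_2,s_4,s_5)K^{-1}(s_2,s_4,s_5)^\T$. Using Lemma~\ref{lem:dual} for $H$ and \eqref{eq:block} for $G$,
we get
\[
\mu(H)\big(12F+\val(X^m)-3w_5\big)\leq12\|y\|^2\leq\mu\big(12F+\val(U)-3w_5\big).
\]
Hence $U=X^m$ by Lemma~\ref{lem:best}, and $W=V$.

\medskip\noindent\textbf{Case 3.} $n\equiv3\pmod5$ and $b\neq7$.
We derive a contradiction. No edge of $H$ crosses two cuts in $J(H)\setminus\{4\}$. For this set,
Lemma~\ref{lem:dual} reads $\mu(H)(\val(V)-3w_3+2w_2)\leq12\|y\|^2$. As $y_1=y_2=y_3$, comparison with
\eqref{eq:word} gives
\begin{equation}\label{eq:margin}
\val(V)-\val(W)\leq2(w_3-w_2)=10y_1^2 .
\end{equation}
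By Lemma~\ref{lem:word}, $W$ begins with $X$, $Y$, $PP$, $QY$, $QP$ or $QX$. In each case we transform $W$
into $V$ without ever decreasing the value, and one step gains more than $10y_1^2$. We use the rules above,
and we may also replace any final segment of letters by the standard word of the same length.

If $W$ begins with $X$, $Y$, $PP$ or $QY$, the rules $PP\to Y$, $QY\to X$ and $YQ\to X$ let us pass to
$XPX^{m-1}$. The step $XP\to PX$ then gains at least $3d_6\geq18y_1y_6$. By \eqref{eq:flat},
$y_6\geq(1-3\mu)y_1>\frac47y_1$, so the gain exceeds $10y_1^2$.

If $W$ begins with $QP$, pass to $QPYX^{m-1}$. The step $PY\to QX$ gains at least $4w_4=64y_1^2$, and
$QQ\to P$ then gives $V$.

If $W$ begins with $QX$, then $b=6$. Pass to $QXQX^{m-1}$. The step $XQ\to QX$ gains at least
$5d_7\geq40y_1y_7$, and $y_7\geq(1-4\mu)y_1>\frac37y_1$ by \eqref{eq:flat}. Again $QQ\to P$ gives $V$.

Each case contradicts \eqref{eq:margin}.
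\end{proof}

\section{Disproof of Conjecture \ref{conj:limit}}\label{sec:limit}

\subsection{An upper bound for every degree}

With $p\in\{1,2\}$ as in Section~\ref{sec:candidates}, put $q=p(\Delta-p)$. Thus $q=\Delta-1$ for odd
$\Delta$, and $q=2(\Delta-2)$ for even $\Delta$. The next theorem is \eqref{eq:main}. Since
$q/4<\Delta-1$, it refutes Conjecture~\ref{conj:limit}.

\begin{theorem}\label{thm:upper}
For fixed $\Delta\geq3$, we have $\limsup_{n\to\infty}n^2(\Delta-\lambda_1(n,\Delta))\leq q\pi^2/4$.
\end{theorem}

\begin{proof}
Delete $(\Delta-p)/2$ disjoint edges from $K_{\Delta+1}$, and join a new last vertex to their ends. Attach as
many links as fit, and reach order $n$ with a pendant path at the last vertex. Keep the vertices in the order
of construction.

A link attached at $v_k$ provides the cuts $k$, $k+p$ and $k+\Delta$. They have sizes $p$, $q$ and $\Delta-p$,
whose reciprocals add up to $(\Delta+1)/q$. Let $J$ consist of all these cuts. No edge crosses two of them.
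Choose $y$ with partial sums $s_j=\sin(\pi j/2n)$. Riemann sums give
\[
\|y\|^2=(1+o(1))\frac{\pi^2}{8n},\qquad\sum_{j\in J}\frac{s_j^2}{c_j}=(1+o(1))\frac n{2q},
\]
and Lemma~\ref{lem:dual} finishes the proof.
\end{proof}

\subsection{The limits for $\Delta\in\{3,4\}$}

\begin{theorem}\label{thm:lower}
Let $\Delta\in\{3,4\}$. Every connected nonregular graph $G$ of order $n$ and maximum degree $\Delta$ satisfies
\[
\Delta-\lambda_1(G)\geq4q\sin^2\frac{\pi}{4n+14}.
\]
Consequently, $n^2(3-\lambda_1(n,3))\to\pi^2/2$ and $n^2(4-\lambda_1(n,4))\to\pi^2$.
\end{theorem}

\begin{proof}
We find an admissible partition with
\begin{equation}\label{eq:tail}
r_k+\dots+r_n\leq(n-k+4)/q\qquad\text{for all }k\in[n].
\end{equation}

For $\Delta=3$, where $q=2$, pair $v_j$ with $v_{j+1}$ for every wide odd $j<n$. The interval $[k,n]$ contains
at most $(n-k)/2+1$ even indices, each with $r_j\leq\frac12$. It contains at most $(n-k)/4+1$ narrow indices,
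each with $r_j=1$. The only other possible term is $r_n\leq\frac13$. This gives \eqref{eq:tail}.

For $\Delta=4$, where $q=4$, pair $v_j$ with $v_{j+1}$ when $j$ is the first, third, fifth, \dots\ member of a
maximal run of wide indices in $[n-1]$. Then $r_j=0$ at these indices, $r_j=\frac12$ at narrow indices, and
$r_j\leq\frac14$ elsewhere. By \eqref{eq:narrow}, narrow indices come in groups of at most two, and there are
at least two indices with $r_j=0$ between consecutive groups. So the sum in \eqref{eq:tail} is at most
$(n-k+1)/4+\frac12$.

Put $s_j=s_n$ for $n<j\leq n+3$. By \eqref{eq:key} and \eqref{eq:tail},
\[
\sum_{j=1}^{n+3}(s_j-s_{j-1})^2=\|y\|^2\leq\mu\sum_{k=1}^nd_k(r_k+\dots+r_n)
\leq\frac\mu q\sum_{k=1}^nd_k(n-k+4)=\frac\mu q\sum_{j=1}^{n+3}s_j^2 .
\]
Now \eqref{eq:wirtinger} with $N=n+3$ gives the bound. Together with Theorem~\ref{thm:upper}, it gives the
limits.
\end{proof}

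\section{Concluding remarks}

Lemmas~\ref{lem:dual} and~\ref{lem:average} hold for every $\Delta$. The restriction to $\Delta\in\{3,4\}$
arises because only then do the cells of a link have at most two vertices, as Lemma~\ref{lem:average}
requires. For $\Delta\geq5$ we have proved only the upper bound; the matching lower bound is in
\cite{Zhu,CS}. It would be interesting to find a version of Lemma~\ref{lem:average} for larger cells. Such a
version might determine $\G(n,\Delta)$ exactly for further values of $\Delta$.

\begin{thebibliography}{99}\small

\bibitem{AG1} M. Abdi and E. Ghorbani, Graphs with minimum algebraic connectivity I: Proofs of Aldous--Fill
and Guiduli--Mohar conjectures, arXiv:2609.26699.

\bibitem{AG2} M. Abdi and E. Ghorbani, Graphs with minimum algebraic connectivity II: Regular graphs of even
degree, arXiv:2609.26700.

\bibitem{AGI} M. Abdi, E. Ghorbani and W. Imrich, Regular graphs with minimum spectral gap,
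European J. Combin. 95 (2021) 103328.

\bibitem{BGI} C. Brand, B. Guiduli and W. Imrich, Characterization of trivalent graphs with minimal eigenvalue
gap, Croat. Chem. Acta 80 (2007) 193--201.

\bibitem{CS} H. Cha and H. Shan, Asymptotic maximum spectral radius of nonregular graphs, arXiv:2610.04947.

\bibitem{Ci} S. M. Cioab\u a, The spectral radius and the maximum degree of irregular graphs,
Electron. J. Combin. 14 (2007) R38.

\bibitem{CGN} S. M. Cioab\u a, D. A. Gregory and V. Nikiforov, Extreme eigenvalues of nonregular graphs,
J. Combin. Theory Ser. B 97 (2007) 483--486.

\bibitem{DS} P. G. Doyle and J. L. Snell, Random Walks and Electric Networks, Mathematical Association of
America, 1984.

\bibitem{FTT} K. Fan, O. Taussky and J. Todd, Discrete analogs of inequalities of Wirtinger,
Monatsh. Math. 59 (1955) 73--90.

\bibitem{FKC} L. Fan, L. Kang and Y. Chen, Nonregular graphs of odd maximum degree with maximum spectral
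radius, arXiv:2609.28706.

\bibitem{Gu} B. Guiduli, The structure of trivalent graphs with minimal eigenvalue gap,
J. Algebraic Combin. 6 (1997) 321--329.

\bibitem{HY} Z. Huang and C. Yang, Extremal spectral radius of nonregular graphs with a fixed odd maximum
degree, arXiv:2609.26044.

\bibitem{LL} B. Liu and G. Li, A note on the largest eigenvalue of non-regular graphs,
Electron. J. Linear Algebra 17 (2008) 54--61.

\bibitem{LSW} B. Liu, J. Shen and X. Wang, On the largest eigenvalue of non-regular graphs,
J. Combin. Theory Ser. B 97 (2007) 1010--1018.

\bibitem{Liu} L. Liu, Extremal spectral radius of nonregular graphs with prescribed maximum degree,
J. Combin. Theory Ser. B 169 (2024); arXiv:2203.10245.

\bibitem{St} D. Stevanovi\'c, The largest eigenvalue of nonregular graphs,
J. Combin. Theory Ser. B 91 (2004) 143--146.

\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements,
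Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976) 697--718.

\bibitem{Zhu} H. Zhu, The maximum relaxation time of a random walk on regular graphs, arXiv:2609.06818.

\end{thebibliography}
\end{document}
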